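\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\conv}{\operatorname{conv}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\title{\textbf{Optimal rates for testing the convexity of a set with random polytopes in arbitrary dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many uniform random points are needed in order to decide whether an unknown subset of $[0,1]^d$ is convex or differs from every convex set by a volume at least $\varepsilon$. For every $d\geq2$, the answer is of the order
$$\varepsilon^{-\frac{(d+1)(3d+2)}{8d+2}},$$
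with no logarithmic factor and no assumption on the set other than measurability. This order is achieved by the test that looks for a point of the complement in the convex hull of the points that fall in the set. No test does better, even if it is allowed to reject convex sets with some probability. To our knowledge, the optimal order was only known in the plane, for tests that never reject a convex set. In particular, testing convexity is polynomially easier than estimating a convex set, in every dimension.
\end{abstract}

\section{Introduction}

The convex hull of a random sample is the basic estimator of a convex set. Its missing volume is at most of the order $n^{-2/(d+1)}$ for $n$ uniform points in a convex body of volume one in $\R^d$ \cite{BL}, and this rate is optimal in the minimax sense \cite{MT}. Equivalently, learning a convex set up to an error $\varepsilon$ takes of the order of $\varepsilon^{-(d+1)/2}$ points \cite{Schmeltz}. The same rate appears in several related estimation problems \cite{Han,KDR}. Brunel \cite{Brunel}, building on \cite{KST}, gave a short proof of the upper bound, which combines Bronshtein's estimate of the covering number of the class of convex bodies \cite{Bronshtein} with a union bound. That argument applies to any bounded density. In particular, it controls the part of a set that is missed by the random polytope even when the set is not convex.

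This leads to the question of whether convexity itself can be checked from a sample. One observes $n$ uniform points in the cube, together with their membership in an unknown set $F$, and must distinguish convex sets from sets that are at distance at least $\varepsilon$ from all convex sets. Testing convexity goes back to Raskhodnikova \cite{Raskhodnikova} and Rademacher and Vempala \cite{RV}, who allowed the points to be chosen. The dependence on the dimension has been studied, for Gaussian and discrete measures, in \cite{CFSS,BBH,CDNSW}. In fixed dimension, the main results are due to Berman, Murzabulatov and Raskhodnikova, and concern the plane. They proved that $\varepsilon^{-4/3}$ is the right order for one-sided tests, i.e., tests that never reject a convex set \cite{BMR1}. For arbitrary tests, they obtained a lower bound of the order $\varepsilon^{-5/4}$ \cite{BMR2}. For $d\geq3$, the best upper bound that we know of is the one given by estimation, namely, $\varepsilon^{-(d+1)/2}$.

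In this paper, we solve the problem in every dimension, both for one-sided and for arbitrary tests. The smallest distance to convexity that can be detected with $n$ points is of the order $n^{-\gamma}$, where
\begin{equation}\label{gamma}
\gamma=\frac{8d+2}{(d+1)(3d+2)}.
\end{equation}
The corresponding sample sizes for $d=2,3,4$ are $\varepsilon^{-4/3}$, $\varepsilon^{-22/13}$ and $\varepsilon^{-35/17}$, whereas estimation requires $\varepsilon^{-3/2}$, $\varepsilon^{-2}$ and $\varepsilon^{-5/2}$.

Here is an informal explanation of \eqref{gamma}. Let $F$ be a ball with dents of depth $\varepsilon$ and width $\sqrt\varepsilon$, and let $\rho=n^{-1/(d+1)}$. The random polytope fills $F$ up to a layer of thickness $\rho^2$, which is much larger than $\varepsilon$. A point in a dent is detected if two nearby points of $F$ span a segment that passes above it. The segment may miss it by $\varepsilon/\rho$ in each of the $d-2$ remaining directions, because the rest of the polytope gives some thickness to the segment. The expected number of such triples is
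$$n\varepsilon\cdot n\varepsilon^{(d+1)/2}\cdot n\varepsilon^{3/2}(\varepsilon/\rho)^{d-2},$$
which equals one when $\varepsilon=n^{-\gamma}$.

Our upper bound shows that no set is harder to detect than this one. Its starting point is the covering argument of \cite{Brunel}, applied to the non convex set $F$. This provides a convex core, which contains all of $F$ but a volume of the order $\rho^2$ and gives the thickness used above. We then compare $F$ with a convex set of maximal excess mass, in the spirit of Hartigan \cite{Hartigan}, by means of Macbeath regions \cite{BL}. Our lower bound uses priors with matching moments, as in \cite{LNS}. The new ingredient there is a random tilt of the boundary at all scales, which hides the dents from every triple that is not almost collinear.

\section{Notation and statement of the problem}

Let $d\geq2$ and $Q=[0,1]^d$. We write $|\cdot|$ for the volume of a set and for the Euclidean norm of a vector. A cap of a convex body is its intersection with a closed half space. The notation $u\lesssim v$ means that $u\leq Cv$ for a constant $C$ that depends on $d$ only, and $u\asymp v$ means that $u\lesssim v\lesssim u$. For a measurable set $F\subseteq Q$, let
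$$\Delta(F)=\inf\{|F\triangle G|: G\text{ convex}\}.$$
We observe i.i.d. uniform points $X_1,\ldots,X_n$ in $Q$ and the labels $\mathbf 1_{X_i\in F}$, and we denote their joint distribution by $\PP_F$. A test is a possibly randomized function of the observations, which accepts or rejects. A \textit{violation} is a sample point outside $F$ that belongs to the convex hull of the sample points in $F$. The \textit{convex hull test} rejects if and only if there is a violation. It never rejects a convex set. For $n>0$, $\Pi_n$ stands for a Poisson process with intensity $n$ in $Q$.

Section \ref{Sec:Up} bounds the error of the convex hull test, and Section \ref{Sec:Low} proves the matching lower bound. Section \ref{Sec:Gen} deals with other domains and densities. The lemmas that are not proven on the spot are proven in the appendix.

\section{Upper bound for the convex hull test}\label{Sec:Up}

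\begin{theorem}\label{ThmUp}
There exists $C_1>0$, which depends on $d$ only, such that for all $n\geq1$, all $x\geq1$ and all measurable $F\subseteq Q$ with $\Delta(F)\geq C_1(x/n)^\gamma$,
$$\PP_F[\text{the convex hull test accepts}]\leq 2e^{-x}.$$
\end{theorem}

\begin{proof}
We prove that for some absolute constant $c_0>0$ and all real $n>0$,
\begin{equation}\label{claim}
\PP[\Pi_{3n}\text{ contains a violation}]<c_0/4\quad\Longrightarrow\quad\Delta(F)\lesssim n^{-\gamma}.
\end{equation}
The theorem follows. Indeed, $\Pi_{n/2}$ is the union of $\lceil4x/c_0\rceil$ independent Poisson processes. If $C_1$ is large, each of them contains a violation with probability at least $c_0/4$. Moreover, $\Delta(F)\leq1$ forces $x\leq C_1^{-1/\gamma}n$, so $\Pi_{n/2}$ has more than $n$ points with probability at most $e^{-x}$. From now on, we assume the left hand side of \eqref{claim}, and $n\geq1$.

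\paragraph{Step 1: The core.}
Let $A=8d$ and let $K$ be the set of all $z$ such that $|F\cap H|\geq A/n$ for every closed half space $H$ containing $z$. This is a closed convex subset of $Q$. By \cite{HLO}, if every closed half space containing $z$ has probability at least $\alpha$, then $z$ is in the convex hull of any number $m\geq(3d+1)/\alpha$ of i.i.d. points with probability at least $1/2$. Hence, each $z\in K$ belongs to $\conv(\Pi_n\cap F)$ with probability at least $1/4$.

A \textit{certificate} is a set made of one point $x\in Q\setminus F$ and at most two points of $F$, such that $x$ is in the convex hull of $K$ and these points. By convexity, only one point of $K$ is needed in this hull. Therefore, an independent copy of $\Pi_n$ turns a certificate into a violation with probability at least $1/4$. It follows that $\Pi_{2n}$ contains a certificate with probability less than $c_0$.

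\begin{lemma}\label{LemClean}
If $c_0$ is small enough, there is a set $N\subseteq Q$ with $|N|\leq1/n$ and $K\setminus F\subseteq N$ such that the following holds.
\begin{enumerate}[(i)]
\item The pairs in $(Q\setminus N)^2$ that form a certificate have measure $\lesssim n^{-2}$.
\item Let $\varpi$ be a measure carried by the triples in $(Q\setminus N)^3$ that form a certificate. If $\varpi$ has density at most $D$ and its three marginals on pairs have densities at most $D/n$, then its total mass is $\lesssim Dn^{-3}$.
\end{enumerate}
\end{lemma}

Next, we normalize. The set $K$ is the intersection of closed half spaces $H$ with $|F\setminus H|\leq A/n$. Finitely many of them already have an intersection of volume at most $|K|+1/n$. By the quantitative Helly theorem \cite{BKP}, any finite family of convex sets has at most $2d$ members whose intersection exceeds that of the family by at most a constant factor in volume. Thus, there is a convex set $\Omega$ with
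$$K\subseteq\Omega\subseteq Q,\qquad|\Omega|\lesssim|K|+1/n,\qquad|F\setminus\Omega|\lesssim1/n.$$
If $|K|\leq1/n$, then $\Delta(F)\leq|F|\lesssim1/n$ and we are done. Otherwise, by John's theorem, an affine map sends $\Omega$ to a body of volume one and bounded diameter. This map replaces $n$ with $n|\Omega|$ and preserves all the above notions. Since $|\Omega|(n|\Omega|)^{-\gamma}\leq n^{-\gamma}$, we may assume that $|\Omega|=1$, that $\Omega$ has bounded diameter and that $|K|\gtrsim1$. We may also assume that $n$ is large. Set
$$\rho=n^{-1/(d+1)},\qquad a=n^{-\gamma/2},\qquad h=a^2/\rho^2,\qquad\tau=ah^{d-1}\rho^d.$$
By \eqref{gamma}, $h\leq1$ and $n\tau\leq1$, and
\begin{equation}\label{balance}
n^{-2}\leq\frac1{n^3\tau}=a^{d+3}.
\end{equation}
Our goal is to prove that $\Delta(F)\lesssim a^2$. The next lemma is where we use the argument of \cite{Brunel}.

\begin{lemma}\label{LemCore}
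$|F\setminus K|\lesssim\rho^2$.
\end{lemma}

\begin{proof}
Let $\hat K$ be the convex hull of $\Pi_{n/A}\cap F\cap\Omega$. By \cite{Bronshtein}, the compact convex subsets of $\Omega$ have a $\delta$-net for the Hausdorff distance whose cardinality has logarithm $\lesssim\delta^{-(d-1)/2}$. Take $\delta=\rho^2$, so that $\delta^{-(d-1)/2}=n\rho^2$. By enlarging the elements of the net and using Steiner's formula, we get $e^{O(n\rho^2)}$ fixed sets, one of which, say $W$, satisfies $\hat K\subseteq W$ and $|W\setminus\hat K|\lesssim\rho^2$. A fixed set $W$ contains $\Pi_{n/A}\cap F\cap\Omega$ with probability $\exp(-n|(F\cap\Omega)\setminus W|/A)$. The union bound gives
$$\PP\left[|(F\cap\Omega)\setminus\hat K|>C\rho^2+Ax/n\right]\leq e^{-x},\qquad\forall x\geq0,$$
so that $\E|(F\cap\Omega)\setminus\hat K|\lesssim\rho^2$. A point outside $K$ lies in a half space $H$ with $|F\cap H|<A/n$, hence it is outside $\hat K$ with probability at least $1/e$. We conclude by Fubini's theorem.
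\end{proof}

\paragraph{Step 2: A convex approximation of $F$.}
Let $F'=F\cup N$ and let $\Lambda\geq1$ be a constant, to be fixed in Step 3. By Blaschke's selection theorem, some compact convex set $G\subseteq\Omega$ maximizes $|G\cap F'|-\Lambda|G\setminus F'|$. Removing a cap from $G$, or enlarging $G$, cannot increase this quantity. Hence,
\begin{align}
|D\setminus F'|&\leq|D|/(\Lambda+1)&&\text{for all caps $D$ of $G$},\label{cut}\\
|V\setminus F'|&\geq|V|/(\Lambda+1)&&\text{for $V=G'\setminus G$, with $G\subseteq G'\subseteq\Omega$ and $G'$ convex}.\label{add}
\end{align}
Comparing $G$ with $K\subseteq F'$ shows that $|G|\geq|K|$ and $|G\setminus F'|\leq|F'\setminus K|$. By Lemma \ref{LemCore}, $|G\setminus K|\lesssim\rho^2$. In particular, $G\cap K$ contains a ball of radius $\gtrsim1$, whose center we take as the origin.

For $y$ in the interior of $G$, let $M(y)=(G-y)\cap(y-G)$ and $t(y)=|M(y)|$. The set $y+M(y)$ is the Macbeath region of $y$.

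\begin{lemma}\label{LemMac}
\begin{enumerate}[(i)]
\item Every cap that contains $y$ has volume at least $t(y)/2$, and $y+M(y)$ is contained in a cap of volume $\lesssim t(y)$.
\item If $y'\in y+\frac12M(y)$, then $\frac12M(y)\subseteq M(y')\subseteq\frac32M(y)$.
\item If $y=\beta w+(1-\beta)c$, with $w,c\in G$ and $\beta\in(0,1]$, then $\beta M(w)\subseteq M(y)$ and $\beta(y-w)\in M(y)$.
\end{enumerate}
\end{lemma}

If $y\in G\setminus K$, then $y$ lies in a cap $D$ with $|D\cap F'|\leq(A+1)/n$. So \eqref{cut} and Lemma \ref{LemMac} (i) yield
\begin{equation}\label{small}
t(y)\lesssim1/n,\qquad\forall y\in G\setminus K.
\end{equation}

For $r\leq1$, an \textit{$r$-lens} with normal $g$, where $|g|=1$, is the set $\{v:|v|\leq r,\ |\langle g,v\rangle|\leq r^2\}$. Its volume is $\asymp r^{d+1}$, and its projections onto hyperplanes all have $(d-1)$-dimensional volume $\gtrsim r^d$.

\begin{lemma}\label{LemLens}
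Let $W$ be a convex body of bounded diameter, which contains a ball of radius $\gtrsim1$ centered at the origin, and let $r$ be small. For all $y\in W$ outside a set of volume $\lesssim r^2$, there is an $r$-lens $L$ with $y+L\subseteq W$, whose normal satisfies $\langle g,y\rangle\gtrsim|y|$.
\end{lemma}

We say that $y\in G$ is \textit{$\beta$-deep} if there are an $a$-lens $L$, a $\rho$-lens $E$ and a point $z$ such that
$$z+E\subseteq K,\qquad\beta L\subseteq M(y),\qquad\beta h(z-y+E)\subseteq M(y).$$
Here and below, all choices are made measurably. We say that $y$ is \textit{regular} if it is $\frac12$-deep, with a lens $L\subseteq M(y)$ whose normal satisfies $\langle g,y\rangle\gtrsim|y|$. We claim that
\begin{equation}\label{regular}
|\{y\in G:y\text{ is not regular}\}|\lesssim a^2.
\end{equation}
Indeed, let $K_1$ be the set of all $z$ such that $z+E\subseteq G\cap K$ for some $\rho$-lens $E$. By Lemma \ref{LemLens}, $|G\setminus K_1|\lesssim\rho^2$. By the Brunn--Minkowski inequality, $(1-h)G+hK_1$ fills $G$ up to a volume $\lesssim h\rho^2=a^2$. If $y=(1-h)c+hz$ is a point of this set, then $hE$ and $h(z-y)$ are in $M(y)$, by Lemma \ref{LemMac} (iii). Finally, the lens $L$ is provided by Lemma \ref{LemLens}, applied to $G$ with $r=a$.

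We produce certificates as follows. Given two points $p$ and $x$, an interval $I\subseteq[0,3]$, a number $\mu\in(0,1/2]$ and a set $z+E\subseteq K$ as above, draw $s$ uniformly in $I$ and, independently, $z'$ uniformly in $z+E$. Let
\begin{equation}\label{q}
q=\frac{x+s(x-p)-\mu z'}{1-\mu}.
\end{equation}
Then $(1+s)x=sp+(1-\mu)q+\mu z'$, so $\{p,x,q\}$ is a certificate whenever $p,q\in F$ and $x\in Q\setminus F$. The sum of independent uniform points in a convex body $W$ and in a segment of length $l$ has density $\lesssim1/(l|W'|)$, where $|W'|$ is the $(d-1)$-dimensional volume of the projection of $W$ along the segment. Therefore,
\begin{equation}\label{dens}
q\text{ has density}\lesssim1/\tau,\quad\text{provided that }|I|\gtrsim1,\ \mu\gtrsim h\text{ and }|x-p|\gtrsim a.
\end{equation}

\paragraph{Step 3: The part of $G$ that is not in $F$.}
Fix $\beta\in(0,1/2]$, and let $S_\beta$ be the set of $\beta$-deep points of $G\setminus F'$. We prove that
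\begin{equation}\label{holes}
\int_{S_\beta}t(x)\diff x\lesssim a^{d+3},
\end{equation}
with a constant that may depend on $\beta$. Let $x\in S_\beta$. Since $K\subseteq F'$, \eqref{small} gives $t(x)\lesssim1/n$. Draw $p$ uniformly in $x+\frac18M(x)$, and define $q$ by \eqref{q}, with $I=[1,2]$, $\mu=\beta h/16$ and the set $z+E$ attached to $x$. Then,
$$q-x=\frac{s(x-p)-\mu(z'-x)}{1-\mu}\in\tfrac13M(x).$$
Both $p$ and $q$ have densities at most $8^d/t(x)$; for $q$, condition on $s$ and $z'$. By \eqref{cut} and Lemma \ref{LemMac} (i), we can fix $\Lambda$, depending on $d$ only, so that $p$ and $q$ are both in $F'$ with probability at least $3/4$. Since $M(x)$ is convex and has diameter at least $\beta a$, we have $|x-p|\geq c\beta a$ with probability at least $3/4$, for a small $c>0$.

Let $\varpi$ be the measure on triples obtained by giving $x$ the weight $t(x)\diff x$, and by restricting to these two events. Its mass is at least $\frac12\int_{S_\beta}t$. Its marginal in $(p,x)$ has a bounded density, so $\varpi$ has density $\lesssim1/\tau$, by \eqref{dens}. By Lemma \ref{LemMac} (ii), given any point $y$ of the triple, the other two lie in $y+2M(y)$, and $t(y)\lesssim1/n$. This has two consequences. First, the marginals on pairs have densities $\lesssim1/(n\tau)$. Second, the triples with $p\in N$ or $q\in N$ have mass
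$$\lesssim\int_{S_\beta}\left|N\cap\left(x+\tfrac13M(x)\right)\right|\diff x\lesssim|N|/n\leq n^{-2}.$$
All other triples are certificates that avoid $N$, and their mass is $\lesssim1/(n^3\tau)$ by Lemma \ref{LemClean} (ii). With \eqref{balance}, this proves \eqref{holes}.

Since $t\gtrsim a^{d+1}$ on $S_{1/2}$, we get $|S_{1/2}|\lesssim a^2$. By \eqref{regular},
\begin{equation}\label{inside}
|G\setminus F|\lesssim a^2.
\end{equation}

\paragraph{Step 4: The part of $F$ that is not in $G$.}
Let $R\asymp1$ be such that $R\geq1$ and $\Omega\subseteq RG$, and set $b=1/(2R)$. Write each $p\in\Omega\setminus G$ as $p=(1+u)\theta$, with $\theta\in\partial G$ and $0<u\leq R$, and let $w=(1-bu)\theta$. The map $p\mapsto w$ is injective and distorts volumes by bounded factors. Let $P$ be the set of all $p\in(F\cap\Omega)\setminus(G\cup N)$ for which $w$ is regular. By \eqref{regular}, it only remains to prove that $|P|\lesssim a^2$.

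Fix $p\in P$, and let $L$, $z$ and $E$ be attached to $w$. Set
$$p^*=(1+u/2)\theta=\alpha p+(1-\alpha)w,\qquad V=\conv(G\cup\{p^*\})\setminus G,$$
where $\alpha\in[1/2,2/3]$. Let $\ell$ be a linear form with $\ell(\theta)=1$ and $\ell\leq1$ on $G$. Since $w+L\subseteq G$, we have $|\ell|\leq bu$ on $L$, whence $u\gtrsim a^2$. The image of $\conv(\{p^*\}\cup(w+L))$ under the homothety with center $p^*$ and ratio $1/4$ lies in $\{\ell>1\}$, so it is contained in $V$. The projection of $L$ along $\theta$ has volume $\gtrsim a^{d-1}$. Hence,
$$|V|\gtrsim ua^{d-1}\gtrsim a^{d+1}.$$

We remove two small parts of $V$. First, $V\subseteq G+[0,u/2]\theta$, so every line parallel to $\theta$ meets $V$ in a set of length $\lesssim u$. Thus, the points of $V$ within distance $c_1a$ of $p$ have volume $\lesssim c_1^{d-1}|V|$. Second, $V$ is star-shaped about $p^*$. Hence, it contains $\lambda_0p^*+(1-\lambda_0)V$, whose volume is at least $(1-d\lambda_0)|V|$. Choose the constants $c_1$ and $\lambda_0$ small enough. By \eqref{add}, there is then a set $X_p\subseteq V\setminus F'$ with $|X_p|\gtrsim a^{d+1}$, all of whose points satisfy
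$$|x-p|\geq c_1a\quad\text{and}\quad x=\lambda p^*+(1-\lambda)c\text{ for some }\lambda\in[\lambda_0,1],\ c\in G.$$

For such a point, $x=\lambda\alpha p+(1-\lambda\alpha)q_0$, where $q_0=\beta w+(1-\beta)c$ and $\beta\geq\lambda_0/3$. In other words, $q_0=x+s_0(x-p)$ for some $s_0\in(0,2]$. Note that $bu\theta\in M(w)$ and that $p-w=(1+b)u\theta$. By Lemma \ref{LemMac} (iii), there is a constant $B\geq1$ such that
\begin{equation}\label{B}
p-q_0,\ x-p\in BM(q_0),\qquad L\subseteq BM(q_0),\qquad h(z-q_0+E)\subseteq BM(q_0).
\end{equation}

Now consider all pairs $(p,x)$ with $p\in P$ and $x\in X_p$. Their measure is $\gtrsim|P|a^{d+1}$. Those with $q_0\in K$ are certificates, and they have measure $\lesssim n^{-2}$ by Lemma \ref{LemClean} (i). For the others, $t(q_0)\lesssim1/n$ by \eqref{small}. For these, define $q$ by \eqref{q}, with $I=[s_0,s_0+1/(8B)]$ and $\mu=h/(8B)$. Then,
$$q-q_0=\frac{(s-s_0)(x-p)-\mu(z'-q_0)}{1-\mu}\in\tfrac13M(q_0).$$
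By \eqref{B} and Lemma \ref{LemMac} (ii), $t(q)\lesssim1/n$, $p\in q+B'M(q)$ and $q$ is $\beta'$-deep, for constants $B'$ and $\beta'$ that depend on $d$ only.

Let $\varpi$ be the resulting measure on triples, the pairs $(p,x)$ being given the Lebesgue measure. By \eqref{dens}, it has density $\lesssim1/\tau$. Its marginal in $(p,x)$ has density at most one. Its marginal in $(p,q)$ also has a bounded density. Indeed, $s$ has a bounded density on $[0,3]$, the distribution of $z'$ depends on $p$ only, and for fixed $p$, $s$ and $z'$, the map $x\mapsto q$ is a dilation with ratio at least one. Finally, since $p\in q+B'M(q)$, the marginal in $(x,q)$ has density $\lesssim1/(n\tau)$, and the marginal in $q$ has density $\lesssim t(q)\lesssim1/n$. There are three kinds of triples.
\begin{itemize}
\item Those with $q\in N$ have mass $\lesssim n^{-2}$.
\item Those with $q\in G\setminus F'$ have mass $\lesssim\int_{S_{\beta'}}t\lesssim a^{d+3}$, by \eqref{holes}.
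\item Those with $q\in F\setminus N$ are certificates that avoid $N$. They have mass $\lesssim1/(n^3\tau)$, by Lemma \ref{LemClean} (ii).
\end{itemize}
By \eqref{balance}, $|P|a^{d+1}\lesssim a^{d+3}$. Therefore, $|F\setminus G|\lesssim a^2$. Together with \eqref{inside}, this proves \eqref{claim}.
\end{proof}

\section{Lower bound for arbitrary tests}\label{Sec:Low}

\begin{theorem}\label{ThmLow}
There exists $C_2>0$, which depends on $d$ only, such that for all $n\geq1$ and all tests,
$$\sup_{F\text{ convex}}\PP_F[\text{reject}]+\sup_{F:\,\Delta(F)\geq C_2n^{-\gamma}}\PP_F[\text{accept}]\geq\frac34.$$
\end{theorem}

\begin{proof}
Additional points can be ignored. So we may assume that $n$ is large and, after doubling $n$, that the sample is $\Pi_n$, at a cost $o(1)$ in the error probabilities. Let $\rho=n^{-1/(d+1)}$. We dilate the first $d-1$ coordinates by $1/\rho$ and the last one by $1/\rho^2$. The sample becomes a Poisson process with intensity one in $[0,\rho^{-1}]^{d-1}\times[0,\rho^{-2}]$, whose points we write as $(x,y)$. Our sets are the parts of this box where $y\leq S(x)$, for random functions $S$. Let
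$$\ell=\delta\rho^{(d-1)/(3d+2)},$$
where $\delta>0$ is a small constant.

\paragraph{Step 1: The priors.}
Let $\chi$ and $\phi$ be smooth functions from $\R^{d-1}$ to $[0,1]$. The function $\chi$ equals one for $|x|\leq2d$ and zero for $|x|\geq3d$. The function $\phi$ is supported in the unit ball. It equals zero within distance $1/10$ of the origin, and one within distance $1/10$ of $\pm e_1/2$, where $e_1$ is the first basis vector. For dyadic $r\in[\ell,1]$ and $z\in r\Z^{d-1}$, define the $\R^d$-valued functions
$$\psi_{r,z}(x)=\omega_rr^2\chi\Big(\frac{x-z}r\Big)\Big(1,\frac{x-z}r\Big),\qquad\text{where }\omega_r=c\left(r^{1/d}+(\ell/r)^{1/d}\right).$$
Choose $J\asymp(\rho\ell)^{-(d-1)}$ disjoint balls of radius $\ell$ in $[0,\rho^{-1}]^{d-1}$, with centers $z_j$, and let $\phi_j(x)=\ell^2\phi((x-z_j)/\ell)$. We set
$$S(x)=\frac1{2\rho^2}-\frac{|x|^2}{4d}+\sum_{r,z}\langle\theta_{r,z},\psi_{r,z}(x)\rangle+\sum_{j=1}^J\xi_j\phi_j(x).$$
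The vectors $\theta_{r,z}$ are i.i.d., with a fixed smooth density supported in $[-1,1]^d$. The numbers $\xi_j$ are i.i.d. and independent of these vectors. Since $\sum_r\omega_r\lesssim c$, we can choose $c\in(0,1)$ so that the Hessian of the first sum has norm at most $1/(4d)$, and so that the same holds for the second sum whenever all $|\xi_j|\leq c$.

Under the first prior, $\xi_j$ has the uniform distribution $\nu_0$ on $[-c,c]$. Then $S$ is concave and $F$ is convex.

Let $m=48(d+1)+1$. The vector of the first $m$ moments of $\nu_0$ is interior to the set of moment vectors of probability measures on $[-c,c]$. Hence, there is a probability measure $\nu_1$ on $[-c,4]$ with the same first $m$ moments and with $\nu_1(\{4\})>0$. Under the second prior, $\xi_j$ has distribution $\nu_1$.

If $\xi_j=4$, then $|S-4\phi_j-f|\leq\ell^2$ on the $j$-th ball, for some affine function $f$. The set
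$$\{(x,y):|x-z_j|\leq\ell/10,\ 2\ell^2\leq y-f(x)\leq3\ell^2\}$$
is then disjoint from $F$. Its two translates by $\pm\frac\ell2(e_1,\partial_1f)$ are contained in $F$. For each point of that set, any convex set disagrees with $F$ at the point or at one of its two translates. With probability tending to one, a fixed fraction of the $\xi_j$'s are equal to $4$. In the original coordinates, we then have
\begin{equation}\label{far}
\Delta(F)\gtrsim\rho^{d+1}J\ell^{d+1}\asymp\rho^2\ell^2=\delta^2n^{-\gamma}.
\end{equation}

We now change the distributions of the $\xi_j$'s from $\nu_0$ to $\nu_1$, one at a time. We prove below that each change moves the distribution of the observations by
\begin{equation}\label{TV}
\mathrm{TV}\lesssim\ell^{4d+1}
\end{equation}
in total variation. The total is $\lesssim J\ell^{4d+1}\asymp\delta^{3d+2}$, which is less than $1/10$ if $\delta$ is small. Together with \eqref{far}, this proves the theorem.

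\paragraph{Step 2: Hiding one dent.}
Fix $j$, translate so that $z_j=0$, and write $\xi=\xi_j$. For each $r$, let $\psi_r$ and $\theta_r$ correspond to a grid point $z$ closest to the origin. We condition on all the other parameters, so that
$$S(x)=S^*(x)+\sum_r\langle\theta_r,\psi_r(x)\rangle+\xi\phi_j(x)$$
for a fixed function $S^*$. We extend the sample to all of $\R^d$, which can only increase the total variation. Only the points with $|x|\leq C$ and $|y-S^*(x)|\leq C$ have random labels. Denote them by $(x_i,y_i)$, $i=1,\ldots,k$. The number $k$ is a Poisson variable with bounded mean.

The effect of $\xi$ on the labels can often be offset by a small change in one of the $\theta_r$'s. For $\mathbf x=(x_1,\ldots,x_k)$ and nonzero numbers $\mathbf u=(u_1,\ldots,u_k)$, we measure the cost of doing so by
$$\kappa(\mathbf x,\mathbf u)=\inf_{r,\ b\in\R^d}\ \max\left(|b|,\ \max_{i\leq k}\frac{|\phi_j(x_i)-\langle b,\psi_r(x_i)\rangle|}{|u_i|}\right).$$
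Let $\zeta\geq0$ be a smooth function supported in $[1/2,2]$, such that $\sum_t\zeta(u/t)=1$ for all $u\neq0$, where $t$ ranges over $\pm2^\Z$. For $\mathbf t=(t_1,\ldots,t_k)$, let
$$g_{\mathbf t}(\xi)=\E_\theta\left[\prod_{i=1}^k\zeta\Big(\frac{y_i-S(x_i)}{t_i}\Big)\right].$$
The signs of the $t_i$'s determine the labels. Given the sample points, the total variation is therefore at most $\sum_{\mathbf t}|\int g_{\mathbf t}\diff(\nu_0-\nu_1)|$, and only bounded $t_i$'s contribute to this sum.

Choose $r$ and $b$ that achieve $\kappa(\mathbf x,\mathbf t)$. In the integral that defines $g_{\mathbf t}$, substitute $\theta_r-\xi b$ for $\theta_r$. The integrand is now a product of $k+1$ smooth factors that depend on $\xi$, namely, the density of $\theta_r$ and the $k$ values of $\zeta$. The argument of each factor is affine in $\xi$, with slope at most $\kappa(\mathbf x,\mathbf t)$. We differentiate $m$ times and integrate in $y_1,\ldots,y_k$ first. This gives
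$$\int_{\R^k}|g_{\mathbf t}^{(m)}(\xi)|\diff y_1\cdots\diff y_k\lesssim(k+1)^m\kappa(\mathbf x,\mathbf t)^m\prod_{i=1}^k2|t_i|.$$
We also have $\int g_{\mathbf t}(\xi)\diff y_1\cdots\diff y_k\leq\prod_i2|t_i|$. Since the moments of $\nu_0$ and $\nu_1$ match, Taylor's formula with integral remainder yields
$$\int_{\R^k}\left|\int g_{\mathbf t}\diff(\nu_0-\nu_1)\right|\diff y_1\cdots\diff y_k\lesssim4^k\min(1,\kappa(\mathbf x,\mathbf t))^m\prod_{i=1}^k|t_i|.$$
If each $u_i$ lies between $t_i$ and $2t_i$, then $\kappa(\mathbf x,\mathbf t)\leq2\kappa(\mathbf x,\mathbf u)$. So the sum over $\mathbf t$ can be replaced with an integral over $\mathbf u$. Averaging over $k$ and $\mathbf x$, we obtain
\begin{equation}\label{TVkappa}
\mathrm{TV}\lesssim\E\left[\min(1,\kappa)^m\right],
\end{equation}
where $\kappa$ is evaluated at a Poisson process $(x_i,u_i)$ with intensity $4$ in a bounded box around the origin.

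\begin{lemma}\label{LemKappa}
For all $T\geq1$, $\PP[\kappa>1/T]\lesssim T^{48(d+1)}\ell^{4d+1}$.
\end{lemma}

Since $m>48(d+1)$, \eqref{TV} follows from \eqref{TVkappa} by integrating this bound.
\end{proof}

Theorems \ref{ThmUp} and \ref{ThmLow} give the answer to the problem.

\begin{corollary}\label{Cor}
Let $n(\varepsilon)$ be the smallest sample size for which some test accepts every convex set, and rejects every set with $\Delta(F)\geq\varepsilon$, each with probability at least $2/3$. For all small enough $\varepsilon>0$,
$$n(\varepsilon)\asymp\varepsilon^{-\frac{(d+1)(3d+2)}{8d+2}}.$$
The same holds if the test must accept convex sets with probability one.
\end{corollary}

\section{The case of general domains and densities}\label{Sec:Gen}

The cube and the uniform distribution play no special role.

\begin{corollary}
Let the sample have a density $f$ on a convex body $W$, with $m_1\leq|W|f\leq m_2$ for some positive numbers $m_1$ and $m_2$. For $F\subseteq W$, replace $\Delta(F)$ with $\Delta(F)/|W|$. Then Corollary \ref{Cor} holds, with constants that depend on $d$, $m_1$ and $m_2$ only. The upper bound is achieved by the convex hull test, which does not require the knowledge of $f$ or $W$.
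\end{corollary}

\begin{proof}
By John's theorem, $W$ lies between two parallelepipeds whose volumes are $\asymp|W|$. By thinning, a Poisson sample with intensity $nf$ contains the trace on $W$ of a uniform Poisson sample of the outer parallelepiped, of comparable mean size. All violations of the latter lie in $W$, so the upper bound follows from Theorem \ref{ThmUp}. For the lower bound, take $F$ in the inner parallelepiped. Labeled points with density $f$ can be simulated from a comparable number of uniform labeled points of that parallelepiped, by rejection sampling. Hence, Theorem \ref{ThmLow} applies.
\end{proof}

\begin{remark}
The exponent $1/\gamma$ is smaller than $(d+1)/2$ for all $d\geq2$, and the ratio of the two tends to $3/4$ as $d\to\infty$. We have made no attempt to control how the constants depend on $d$.
\end{remark}

\begin{remark}
Our upper bound relies on exact labels. We leave the following question open. What is the optimal rate if each label is flipped independently with a fixed probability less than $1/2$?
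\end{remark}

\section{Appendix: Proof of the lemmas}

\paragraph{Proof of Lemma \ref{LemClean}:}
Let $j\in\{2,3\}$. Let $k:Q^j\to[0,1]$ be a symmetric function whose integral in any $i$ variables is at most $n^{-i}$, for $1\leq i<j$. Let $U$ be the sum of $k$ over the $j$-element subsets of $\Pi_n$. By Mecke's formula, $\E U=n^j\int k/j!$ and $\operatorname{Var}U\leq C\,\E U$, for an absolute constant $C$. The second moment inequality gives $\PP[U>0]\geq\E U/(\E U+C)$. Hence, for an absolute constant $C'\geq1$,
\begin{equation}\label{second}
\PP[U>0]\leq1/2\quad\Longrightarrow\quad n^j\int k\leq C'\,\PP[U>0].
\end{equation}

Set $c_0=1/(4C')$. Let $N$ be the set of all $v\in Q$ such that $\Pi_n\cup\{v\}$ contains a certificate with probability at least $2c_0$. Each point of $K\setminus F$ is a certificate, so it is in $N$. The process $\Pi_{2n}$ contains a certificate with probability at least $2c_0(1-e^{-n|N|})$. Since this probability is less than $c_0$, we get $|N|\leq1/n$.

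If $v\notin N$, the points that form a certificate with $v$ have volume at most $1/n$. So (i) follows from \eqref{second} with $j=2$.

For (ii), let $k$ be the symmetrized density of $\varpi$, divided by $D$. Its integrals in one variable are at most $1/n$. For $v\notin N$, apply \eqref{second} to $k(v,\cdot,\cdot)$. This gives $\iint k(v,\cdot,\cdot)\leq2c_0C'n^{-2}\leq n^{-2}$. We can therefore apply \eqref{second} to $k$ itself, which yields $\int k\lesssim n^{-3}$. \hfill$\square$

\paragraph{Proof of Lemma \ref{LemMac}:}
(i) The first claim holds because $y+M(y)$ is symmetric about $y$. The smallest cap containing $y$ has volume $\lesssim t(y)$, see \cite{BL,Barany}. Doubling its width multiplies its volume by at most $2^d$, and gives a cap that contains $y+M(y)$.

(ii) We have $y'+\frac12M(y)\subseteq y+M(y)\subseteq G$. Conversely, $y=\frac23y'+\frac13(y-2(y'-y))$, and the last point is in $G$. Hence, $y+\frac23M(y')\subseteq G$.

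(iii) The first claim follows from the convexity of $G$. For the second one, $y-\beta(y-w)\in G$, and $y+\beta(y-w)=\beta^2w+(1-\beta^2)c\in G$. \hfill$\square$

\paragraph{Proof of Lemma \ref{LemLens}:}
Let $\varphi$ be the gauge of $W$. It is convex, with a bounded Lipschitz constant. Let $\sigma$ be its distributional Laplacian, which is a nonnegative measure. Write $y=(1-s)\theta$, with $\theta\in\partial W$. If $s\geq Cr$, then the ball $B(y,r)$ is in $W$, and any normal will do.

Otherwise, let $g$ be a subgradient of $\varphi$ at $y$. Then $|g|\lesssim1$ and $\langle g,y\rangle=\varphi(y)\gtrsim1$. The function $v\mapsto\varphi(y+v)-\varphi(y)-\langle g,v\rangle$ is convex and nonnegative. Its mean $\bar\varphi(l)$ on the sphere of radius $l$ is convex in $l$ and vanishes at zero. By the divergence theorem,
$$\bar\varphi(l)\leq l\bar\varphi'(l)\lesssim l^{2-d}\sigma(B(y,l)).$$
The maximum of that function on $B(0,r)$ is $\lesssim\bar\varphi(2r)$, hence it is $\lesssim e(\theta):=r^{2-d}\sigma(B(\theta,C'r))$. So the $r$-lens with normal $g/|g|$ fits at $y$ as soon as $s\geq C(r^2+e(\theta))$. By Fubini's theorem, the remaining points have volume
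$$\lesssim\int_{\partial W}(r^2+e(\theta))\diff\theta\lesssim r^2+r\,\sigma(\{|\varphi-1|\leq C''r\}).$$
By homogeneity, $\sigma(sW)=s^{d-1}\sigma(W)$, and $\sigma(W)\lesssim1$. The last term is therefore $\lesssim r^2$. \hfill$\square$

\paragraph{Proof of Lemma \ref{LemKappa}:}
We may assume that $T$ is larger than a constant. We may also assume that $R:=T^{12}\ell$ is smaller than a constant, since the bound is trivial otherwise.

For every affine function $f$ and every dyadic $r\in[\ell,1]$, there is a vector $b$ such that $\langle b,\psi_r\rangle=f\chi_r$. Here, $\chi_r$ takes values in $[0,1]$, equals one for $|x|\leq r$ and vanishes for $|x|\geq4dr$, and
\begin{equation}\label{b}
|b|\lesssim\omega_r^{-1}\left(|f(0)|/r^2+|\nabla f|/r\right).
\end{equation}
Recall that $0\leq\phi_j\leq\ell^2$, that $|\nabla\phi_j|\lesssim\ell$ and that $\phi_j$ vanishes for $|x|\geq\ell$. Define the size of a point $(x,u)$ as $\max(|x|,|u|^{1/2})$. The points of size at most $R$ fill a volume $\asymp R^{d+1}$. We distinguish three cases, according to the number of sample points of size at most $R$.

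\textit{At least four points.} This event has probability $\lesssim R^{4(d+1)}$, which is small enough.

\textit{At most two points.} We show that $\kappa\leq1/T$. For some $R'\in\{\ell,T^4\ell,T^8\ell\}$, no point has its size in $(R',T^4R']$. There is an affine function $f$ that agrees with $\phi_j$ at the points of size at most $R'$, with $|\nabla f|\lesssim\ell$ and $|f(0)|\lesssim\ell R'$. Take $r\asymp T^3R'$. By \eqref{b}, $|b|\lesssim(\ell/r)^{1-1/d}\lesssim T^{-3/2}$. At any other point, either $|x_i|\geq4dr$, and both $\phi_j$ and $f\chi_r$ vanish, or $|u_i|>(T^4R')^2$, while $|\phi_j-f\chi_r|\lesssim\ell r\lesssim T^3R'^2$. This proves the claim.

\textit{Exactly three points.} This event has probability $\lesssim R^{3(d+1)}$. If $d=2$, this is small enough, since then $3(d+1)=4d+1$. Let $d\geq3$ and condition on this event. The horizontal positions $x_1,x_2,x_3$ of the three points are independent and uniform in the ball of radius $R$ of $\R^{d-1}$. Let $\eta$ be the distance from $x_3$ to the line through $x_1$ and $x_2$. Let $r_0$ be the minimum of $1$ and of $\max(|x_i|,|u_i|)$ over all the other points. Then $r_0$ is independent of $\eta$, and
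$$\PP[\eta\leq sR]\lesssim s^{d-2},\qquad\PP[r_0<s]\lesssim s^d,\qquad\forall s>0.$$
There is an affine function $f$ that agrees with $\phi_j$ at $x_1$, $x_2$ and $x_3$, with $|\nabla f|\lesssim\ell R/\eta$ and $|f(0)|\lesssim\ell R^2/\eta$. Assume that $r_0\geq10dR$, and take a dyadic $r\in(r_0/(10d),r_0/(5d)]$. At any other point, either $|x_i|\geq r_0$, and both $\phi_j$ and $f\chi_r$ vanish, or $|u_i|\geq r_0$, while $|\phi_j-f\chi_r|\lesssim r_0\ell R/\eta$. Using \eqref{b} and $\omega_r\gtrsim r^{1/d}$, we get
$$\kappa\lesssim\frac{\ell R}{\eta}\,r_0^{-1-1/d}.$$
Hence, the conditional probability that $\kappa>1/T$ is
$$\lesssim R^d+(T\ell)^{d-2}\,\E\left[r_0^{-(1+1/d)(d-2)}\right]\lesssim R^d+(T\ell)^{d-2},$$
because $(1+1/d)(d-2)<d$. Multiplying by $R^{3(d+1)}$ gives the announced bound. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Barany}
I.~B\'ar\'any. Random polytopes, convex bodies, and approximation. In {\em Stochastic Geometry}, Lecture Notes in Math. 1892, pages 77--118. Springer, 2007.

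\bibitem{BKP}
I.~B\'ar\'any, M.~Katchalski, and J.~Pach. Quantitative Helly-type theorems. {\em Proc. Amer. Math. Soc.}, 86:109--114, 1982.

\bibitem{BL}
I.~B\'ar\'any and D.~G. Larman. Convex bodies, economic cap coverings, random polytopes. {\em Mathematika}, 35:274--291, 1988.

\bibitem{BMR1}
P.~Berman, M.~Murzabulatov, and S.~Raskhodnikova. Testing convexity of figures under the uniform distribution. {\em Random Structures Algorithms}, 54:413--443, 2019.

\bibitem{BMR2}
P.~Berman, M.~Murzabulatov, and S.~Raskhodnikova. The power and limitations of uniform samples in testing properties of figures. {\em Algorithmica}, 81:1247--1266, 2019.

\bibitem{BBH}
H.~Black, E.~Blais, and N.~Harms. Testing and learning convex sets in the ternary hypercube. In {\em Proc. ITCS}, 2024.

\bibitem{Bronshtein}
E.~M. Bronshtein. $\epsilon$-entropy of convex sets and functions. {\em Siberian Math. J.}, 17:393--398, 1976.

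\bibitem{Brunel}
V.-E. Brunel. Uniform deviation and moment inequalities for random polytopes with general densities in arbitrary convex bodies. arXiv preprint, 2017.

\bibitem{CDNSW}
X.~Chen, A.~De, S.~Nadimpalli, R.~A. Servedio, and E.~Waingarten. Lower bounds for convexity testing. In {\em Proc. SODA}, 2025.

\bibitem{CFSS}
X.~Chen, A.~Freilich, R.~A. Servedio, and T.~Sun. Sample-based high-dimensional convexity testing. In {\em Proc. APPROX/RANDOM}, 2017.

\bibitem{Han}
Q.~Han. Set structured global empirical risk minimizers are rate optimal in general dimensions. arXiv:1905.12823, 2019.

\bibitem{Hartigan}
J.~A. Hartigan. Estimation of a convex density contour in two dimensions. {\em J. Amer. Statist. Assoc.}, 82:267--270, 1987.

\bibitem{HLO}
S.~Hayakawa, T.~Lyons, and H.~Oberhauser. Estimating the probability that a given vector is in the convex hull of a random sample. {\em Probab. Theory Related Fields}, 185:705--746, 2023.

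\bibitem{KST}
A.~P. Korostelev, L.~Simar, and A.~B. Tsybakov. On estimation of monotone and convex boundaries. {\em Publ. Inst. Statist. Univ. Paris}, 39:3--18, 1995.

\bibitem{KDR}
G.~Kur, Y.~Dagan, and A.~Rakhlin. Optimality of maximum likelihood for log-concave density estimation and bounded convex regression. arXiv:1903.05315, 2019.

\bibitem{LNS}
O.~Lepski, A.~Nemirovski, and V.~Spokoiny. On estimation of the $L_r$ norm of a regression function. {\em Probab. Theory Related Fields}, 113:221--253, 1999.

\bibitem{MT}
E.~Mammen and A.~B. Tsybakov. Asymptotical minimax recovery of sets with smooth boundaries. {\em Ann. Statist.}, 23:502--524, 1995.

\bibitem{RV}
L.~Rademacher and S.~Vempala. Testing geometric convexity. In {\em Proc. FSTTCS}, 2004.

\bibitem{Raskhodnikova}
S.~Raskhodnikova. Approximate testing of visual properties. In {\em Proc. APPROX/RANDOM}, 2003.

\bibitem{Schmeltz}
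B.~Schmeltz. Learning convex sets under uniform distribution. In {\em Data Structures and Efficient Algorithms}, Lecture Notes in Comput. Sci. 594, pages 204--213. Springer, 1992.

\end{thebibliography}

\end{document}
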